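\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\pl}{\mathord{+}}
\newcommand{\mi}{\mathord{-}}

\begin{document}

\title{A short proof of tightness for random triangulations\\ on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Beffara, Huynh and Lévêque proved that uniformly random essentially
  simple triangulations of the torus with $n$ vertices, with distances
  divided by $n^{1/4}$, have subsequential limits for the
  Gromov--Hausdorff distance. We give a short proof of their theorem.
  Starting from the bijection of Despré, Gonçalves and Lévêque, we
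  bound all the covering numbers of the triangulation by a single
  quantity, the $5$-variation of its labels, and we show that this
  quantity has expectation $O(n^{1/4})$. The main observation is that
  the labels are produced by a stack whose content has an explicit
  stationary law. Only classical estimates on random walks are needed,
  and no limiting process is constructed.
\end{abstract}

\section{Introduction}

\subsection{Some definitions}

Two compact metric spaces are at \emph{Gromov--Hausdorff distance} less
than $\epsilon$ if they have isometric copies in a common metric space,
each lying in the open $\epsilon$-neighborhood of the other. This
defines a metric on the set $\mathbb M$ of isometry classes of compact
metric spaces. We use it only through Gromov's compactness theorem
\cite[Theorem~7.4.15]{BBI}: given a number $A$ and a function $N$, the
spaces that have diameter at most $A$, and that can be covered by
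$N(\epsilon)$ balls of radius $\epsilon$ for every $\epsilon>0$, form a
relatively compact subset of $\mathbb M$.

A \emph{map} is a graph, possibly with loops and multiple edges, drawn
on an oriented surface so that its faces are open disks. Maps are
considered up to orientation-preserving homeomorphism. A map is a
\emph{triangulation} if each face has three sides, and it is
\emph{unicellular} if it has a single face. We write $V(G)$ for the
vertex set of a map $G$ and $d_G$ for its graph distance. The letters
$C$ and $c$ denote positive absolute constants, which may change from
line to line.

\subsection{Random maps on the sphere and on the torus}

Le Gall~\cite{LG07} obtained subsequential limits for random planar
$2p$-angulations with distances divided by $n^{1/4}$. The uniqueness of
the limit, the Brownian map, is due to Le Gall~\cite{LG13} and, for
quadrangulations, independently to Miermont~\cite{Mi}. Addario-Berry and
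Albenque~\cite{AA} treated simple triangulations of the sphere with the
bijection of Poulalhon and Schaeffer~\cite{PS}, and Albenque, Holden and
Sun~\cite{AHS} treated those of the disk. A specific difficulty of these
models is that the label increments along the edges of the coding tree
are not individually centered. It is overcome in~\cite{AA} by
symmetrizing the tree; see also~\cite{Mar,ADGM} for general results on
such labelings.

In positive genus, Bettinelli~\cite{Be} obtained subsequential limits
for bipartite quadrangulations from the bijection of Chapuy, Marcus and
Schaeffer~\cite{CMS}, and Bettinelli and Miermont~\cite{BM} later proved
their convergence. Beffara, Huynh and Lévêque~\cite{BHL} combined the
methods of~\cite{Be} and~\cite{AA} with a bijection of Despré, Gonçalves
and Lévêque~\cite{DGL} to handle essentially simple triangulations of
the torus. We know of no other proof of their result.

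\subsection{Main results}

A toroidal map is \emph{essentially simple} if its lift to the universal
cover has neither loops nor multiple edges. A \emph{triangle} is a
closed walk of length $3$ that bounds an open disk, its \emph{interior},
which may contain vertices and edges. The three angles of this disk are
the \emph{corners} of the triangle. A triangle is \emph{maximal} if its
interior is maximal for inclusion. Let $\mathcal G(n)$ be the set of
essentially simple toroidal triangulations with $n$ vertices and with a
marked corner of a maximal triangle, called the root. Let $G_n$ be
uniformly distributed on $\mathcal G(n)$.

Our purpose is to give a short proof of the following theorem.

\begin{theorem}[Beffara, Huynh and Lévêque {\cite[Theorem~2]{BHL}}]
  \label{th:main}
  Every increasing sequence of integers has a subsequence
  $(n_k)_{k\geq0}$ such that
  $\bigl(V(G_{n_k}),n_k^{-1/4}d_{G_{n_k}}\bigr)$ converges in
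  distribution for the Gromov--Hausdorff distance.
\end{theorem}

We deduce it from a quantitative statement.

\begin{theorem}
  \label{th:cover}
  There are random variables $\Lambda_n$ with
  $\sup_n\EE[\Lambda_n]<\infty$ such that the space
  $\bigl(V(G_n),n^{-1/4}d_{G_n}\bigr)$ has diameter at most $\Lambda_n$
  and, for every $\epsilon>0$, is covered by at most
  $1+(\Lambda_n/\epsilon)^5$ balls of radius $\epsilon$.
\end{theorem}

\begin{remark}
  Any exponent larger than $4$ can replace $5$, with the same proof.
  Besides Theorem~\ref{th:main}, the paper~\cite{BHL} identifies the
  limit of the labels and compares them with the distances to the root.
  We neither use nor reprove these two results.
\end{remark}

The only result on maps that the proof takes for granted is the
bijection of~\cite{DGL}, which is also the starting point
of~\cite{BHL}. It encodes a triangulation by a unicellular map, made of
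a core on which forests are grafted. The proof in~\cite{BHL} goes on to
find the scaling limits of the sizes of the pieces, of the labels on the
core, of the contours of the forests and, after symmetrization, of the
labels in the forests. We replace all of this by one first moment
estimate, thanks to two observations.

First, covering numbers are controlled by the $5$-variation of the
labels. This quantity ignores the time parametrization and is
subadditive, so the core and the forests can be treated separately.
Second, the labels of the forests are the output of a stack, and a
concatenation of independent uniform blocks $\mi$, $\pl\mi$,
$\pl\pl\mi$ is stationary for this stack. In $k$ steps only about
$k^{1/2}$ letters at the top of the stack are affected, and their sum is
of order $k^{1/4}$. This gives the exponent $1/4$ with no symmetrization
and no information on the heights of the trees.

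Several ingredients come from earlier work. The labels and the distance
bound of Lemma~\ref{lem:dist} are variants of those of~\cite{AA,BHL},
and bounds of this form go back to~\cite{LG07}. The decomposition into a
core and forests is that of~\cite{CMS,Be,BHL}, and the coding of forests
by a walk with two kinds of steps is that of~\cite{PS,BHL}.
Marzouk~\cite{Mz} controls the labels of bipartite planar maps through
such a walk and its mirror image. A stack driven by independent moves
also underlies Sheffield's encoding of decorated maps~\cite{Sh}.
Lemma~\ref{lem:chain} is Kolmogorov's chaining argument, and removing a
conditioning by the Markov property at half time, as in
Lemma~\ref{lem:forest}, is standard.

\subsection*{Structure of the paper}

Section~\ref{sec:bij} recalls the bijection. In Section~\ref{sec:label}
we bound covering numbers by the variation of the labels.
Section~\ref{sec:dec} describes the core and the stack. The estimates on
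unconditioned random words are in Section~\ref{sec:words}, and they are
applied to cores and forests in Section~\ref{sec:var}. The two theorems
are proved in Section~\ref{sec:proof}. Appendix~\ref{sec:root}, which is
not needed for them, shows that the root may be an arbitrary angle, as
conjectured in~\cite[Remark~1]{BHL}.

\section{From unicellular maps to toroidal triangulations}
\label{sec:bij}

\subsection{Balanced unicellular maps}

A toroidal unicellular map with $n$ vertices has $n+1$ edges. Its
\emph{core} is what remains after vertices of degree $1$ have been
deleted repeatedly. The core consists either of two vertices joined by
three paths (\emph{hexagonal} case) or of one vertex with two cycles
through it (\emph{square} case). These vertices are called
\emph{special}, and these paths or cycles are called \emph{chains}.

A \emph{stem} is a dangling half-edge attached to a vertex. We consider
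toroidal unicellular maps in which every vertex carries two stems,
except that a special vertex carries one stem in the hexagonal case and
none in the square case. Such a map is \emph{balanced} if, for each of
its cycles, the vertices of the cycle carry as many stems on its left as
on its right. Let $\mathcal U_b(n)$ be the set of balanced maps with $n$
vertices.

The \emph{contour} of $U\in\mathcal U_b(n)$ is the clockwise tour of its
face. Each \emph{step} of the contour goes from an angle to the next
one, either along a \emph{side} of an edge or around a stem. There are
$2n+2$ sides and $2n-2$ stems, hence $4n$ steps.

\subsection{Closing the stems}

Suppose that a stem is immediately followed by two sides in the contour.
We \emph{close} it by attaching its free end to the angle at the end of
the second side. This cuts off a triangular face, and in the contour of
the remaining face the three steps are replaced by one new side. That
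face always has four more sides than stems. So the operation can be
repeated until no stem is left, and the remaining face is then a
quadrangle.

Choose an angle $\alpha$ of this quadrangle and draw the diagonal
starting from $\alpha$. We get a triangulation with the same vertex set
as $U$. We root it at the part of $\alpha$ that precedes the diagonal in
counterclockwise order. As in~\cite{BHL}, a corner of a maximal triangle
is identified with the last angle of the map that it contains in
counterclockwise order; this angle determines the corner.

\begin{theorem}[Despré, Gonçalves and Lévêque~\cite{DGL}]
  \label{th:bij}
  For $n\geq1$, this construction is a bijection from the set of pairs
  $(U,\alpha)$ with $U\in\mathcal U_b(n)$, taken up to isomorphism, onto
  $\mathcal G(n)$.
\end{theorem}

This is established in the section of~\cite{DGL} on non-rooted
unicellular maps (see the proof of Theorem~7 there), and it is recalled
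in~\cite[Section~2]{BHL}. In~\cite{DGL} the diagonal appears as an
additional root stem, and our balance condition is called the $\gamma_0$
property.

\subsection{Rooting the unicellular maps}

A \emph{rooting} of $U$ is the choice of a step of the contour that
follows an edge of the core and ends at a special vertex. Let
$\mathcal R(n)$ be the set of rooted elements of $\mathcal U_b(n)$.
Automorphisms act freely on steps and on angles. So a map $U$ with $a$
automorphisms gives $4/a$ elements of $\mathcal G(n)$, and it gives
$4/a$ or $6/a$ elements of $\mathcal R(n)$. Write $U(G)$ for the
unicellular map associated with $G$. For every non-negative function
$\psi$ on $\mathcal U_b(n)$, we obtain
\begin{equation}
  \label{eq:root}
  \sum_{G\in\mathcal G(n)}\psi(U(G))\ \leq\ \sum_{U\in\mathcal R(n)}\psi(U)
  \ \leq\ \frac32\sum_{G\in\mathcal G(n)}\psi(U(G)).
\end{equation}

\section{Labels and distance properties}
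\label{sec:label}

\subsection{Words and their variation}

A \emph{word} is a sequence $w=w_1w_2\cdots$ with letters in
$\{-1,0,1\}$. We abbreviate the letters $1$ and $-1$ to $\pl$ and $\mi$,
and we put $w(i,j]=w_{i+1}+\dots+w_j$. The \emph{variation} of a word of
length $N$ is
\[
  \|w\|=\max_{0\leq t_0\leq\dots\leq t_q\leq N}
  \Bigl(\sum_{k=1}^q\bigl|w(t_{k-1},t_k]\bigr|^5\Bigr)^{1/5}.
\]
It does not change when the word is reversed or when zeros are inserted,
and it does not increase when a prefix or a suffix is removed. If $w$ is
obtained by interleaving two words $w'$ and $w''$, for instance by
concatenating them, then Minkowski's inequality gives
\begin{equation}
  \label{eq:shuffle}
  \|w\|\leq\|w'\|+\|w''\|.
\end{equation}

For $U\in\mathcal R(n)$, follow the contour so that the root step comes
last, and write $\pl$ for each stem and $\mi$ for each side. This gives
the \emph{contour word} $w(U)$, which has length $4n$ and sum $-4$.

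\subsection{Distances and covering numbers}

Let $G\in\mathcal G(n)$, and let $w$ be the contour word of some rooting
of $U(G)$. For $0\leq t\leq4n$, the angle reached after $t$ steps is
called the angle $t$. Let $v_t$ be its vertex, and let $X_t=w(0,t]$ be
its \emph{label}.

\begin{lemma}
  \label{lem:dist}
  For $0\leq i\leq j\leq4n$, we have
  $d_G(v_i,v_j)\leq X_i+X_j-2\min_{[i,j]}X+2$.
\end{lemma}

\begin{proof}
  Extend the notation to all integers by $v_{t+4n}=v_t$ and
  $X_{t+4n}=X_t-4$. Let $\theta(t)$ be the first time after $t$ at which
  $X$ equals $X_t-1$.

  We claim that, while the stems are being closed, every side of the
  remaining face goes from some angle $t$ to the angle $\theta(t)$. Here
  angles are numbered modulo $4n$, and they keep their number when they
  are split. The claim is clear at the start. When the stem between the
  angles $t$ and $t+1$ is closed, the two sides that follow it lead from
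  $t+1$ to $\theta(\theta(t+1))$. This is $\theta(t)$, because
  $X_{t+1}=X_t+1$. So the new side also satisfies the claim.

  Every stem is eventually closed, so $v_t$ and $v_{\theta(t)}$ are
  joined by an edge of $G$ for every $t$. Let $\mu=\min_{[i,j]}X$.
  Iterating $\theta$ from $i$ and from $j$, we reach the first time
  after $j$ with label $\mu-1$, in $X_i-\mu+1$ and $X_j-\mu+1$
  iterations respectively.
\end{proof}

\begin{lemma}
  \label{lem:cover}
  The diameter of $G$ is at most $4\|w\|$. For every $r>0$, the set
  $V(G)$ is covered by at most $1+(\|w\|/r)^5$ balls of radius $5r$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:dist}, the diameter is at most
  $2\|w\|+2\leq4\|w\|$. Put $t_0=0$, and let $t_{k+1}$ be the first
  $t\in(t_k,4n]$ with $|X_t-X_{t_k}|\geq r$, as long as there is one.
  This defines $t_0,\dots,t_q$ with $qr^5\leq\|w\|^5$. Let $t$ be any
  other time in $[0,4n]$, and let $t_k$ be the last of these times
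  before $t$. Then $|X-X_{t_k}|<r$ on $[t_k,t]$. This forces $r>1$, and
  Lemma~\ref{lem:dist} gives $d_G(v_{t_k},v_t)\leq3r+2<5r$.
\end{proof}

\section{Decomposition into a core and forests}
\label{sec:dec}

\subsection{Cores and blocks}
\label{sec:cores}

We regard the core of $U\in\mathcal R(n)$ as a rooted map whose vertices
keep their stems. Whether $U$ is balanced depends only on its core. Let
$\mathcal K(s)\subseteq\mathcal R(s)$ be the set of balanced rooted
cores with $s$ vertices.

The \emph{kernel} of a core is obtained by replacing each chain by one
edge, keeping the root and the stems of the special vertices. There are
finitely many kernels. In each of them we number and orient the chains,
all from the same special vertex. A core is then described by its
kernel, by the number $\sigma_i$ of inner vertices of each chain $i$,
and by the number $k_v\in\{0,1,2\}$ of stems that each inner vertex $v$
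carries on the left of its chain. Let $\gamma_i$ be the sum of $k_v-1$
over the inner vertices of chain $i$. In the square case we put
$\sigma_3=\gamma_3=0$.

In the hexagonal case, consider the cycle that follows chain $i$
forwards and chain $j$ backwards. Its number of left stems minus its
number of right stems is $2\gamma_i-2\gamma_j\pm1\pm1$, where the last
two terms come from the special vertices. In the square case, balance
means that $\gamma_1=\gamma_2=0$. So every balanced core satisfies
\begin{equation}
  \label{eq:balance}
  |\gamma_i-\gamma_j|\leq1\qquad\text{for all } i,j\in\{1,2,3\}.
\end{equation}

We also need a sufficient condition for one kernel. In the hexagonal
case the chains have the same counterclockwise order around both special
vertices, since otherwise the map would be planar. At each special
vertex, place the stem between chains $1$ and $2$. The left of the above
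cycle is the counterclockwise sector from $i$ to $j$ at the first
special vertex, and from $j$ to $i$ at the second. So the two stems lie
on opposite sides of every cycle. For this kernel, the core is balanced
whenever $\gamma_1=\gamma_2=\gamma_3$.

The three words $\mi$, $\pl\mi$ and $\pl\pl\mi$ are called
\emph{blocks}. Along either side of chain $i$, the contour reads one
letter $\mi$ and then $\sigma_i$ blocks. The block of $v$ has $k_v$
letters $\pl$ on one side of the chain and $2-k_v$ on the other. Thus
the contour word of a core is a concatenation of at most six such
sequences of blocks and at most eight single letters.

\subsection{Forests and the stack}

A \emph{forest} is a possibly empty sequence of plane trees, each
hanging from an edge, in which every vertex carries two stems. Fix
$K\in\mathcal K(s)$ with $s\leq n$. The elements of $\mathcal R(n)$ with
core $K$ are obtained by grafting a forest in each of the $4s$ angles of
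$K$, with $n-s$ vertices in total. Let $f_1,\dots,f_{4s}$ be the words
read by the contour along these forests, and put
\[
  z(U)=f_1\,0\,f_2\,0\cdots f_{4s}\,0 .
\]
Replacing these zeros by the letters of $w(K)$ gives $w(U)$.
By~\eqref{eq:shuffle},
\begin{equation}
  \label{eq:split}
  \|w(U)\|\leq\|w(K)\|+\|z(U)\|.
\end{equation}

A \emph{stack} is an infinite word, whose first letter is called its
top. It evolves by two kinds of \emph{moves}, each of which outputs one
letter:
\begin{itemize}
\item a \emph{push} outputs $\mi$ and adds the prefix $\pl\pl\mi$ to the
  stack;
\item a \emph{pop} removes the top letter and outputs it.
\end{itemize}
Given a sequence of moves, let $z=z_1z_2\cdots$ be its output when the
initial stack is $000\cdots$. Let $W$ be the walk started at $0$ that
makes a step $+3$ at each push and a step $-1$ at each pop. Let $\tau_m$
be the first time at which $W$ equals $-m$.

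\begin{lemma}
  \label{lem:stack}
  The $4s$-tuples of forests with $n-s$ vertices in total are in
  bijection with the sequences of $4n$ moves such that $\tau_{4s}=4n$.
  The output of the sequence is $f_1\,0\cdots f_{4s}\,0$.
\end{lemma}

\begin{proof}
  Follow the contour. Record a push for each step that follows a forest
  edge away from the core, and a pop for every other step. A push
  discovers a new vertex and creates three pending steps: the two stems
  of this vertex, and then the return along the edge. Their letters are
  $\pl\pl\mi$, and they will be performed before all older pending
  steps. At the start, the pending steps are the $4s$ steps of the core,
  with letter $0$. Each step of the contour is either a push or the
  first pending step, so the output is as stated. At time $t$ there are
  $4s+W_t$ pending steps, and the contour ends when none is left.
  Conversely, a sequence of moves with $\tau_{4s}=4n$ builds a unique
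  tuple of forests: at each push, attach a new vertex in the current
  angle and move to it, and at each pop, perform the first pending step.
\end{proof}

From now on the moves are independent, and each of them is a push with
probability $1/4$, so that $W$ is centered. A sequence of $4n$ moves
with $\tau_{4s}=4n$ has $n-s$ pushes and $3n+s$ pops. Its probability is
therefore $3^s\kappa^{-n}$, where $\kappa=256/27$. For every function
$\varphi$ on words, Lemma~\ref{lem:stack} gives
\begin{equation}
  \label{eq:weight}
  \sum_{U\in\mathcal R(n)\text{ with core }K}\varphi(z(U))
  =\kappa^n\,3^{-s}\;\EE\bigl[\varphi(z_1\cdots z_{4n})\,;\,\tau_{4s}=4n\bigr].
\end{equation}

\section{Some estimates on random words}
\label{sec:words}

\subsection{Random walks and chaining}

Let $S$ be either $W$ or the walk started at $0$ with independent steps
uniform in $\{-1,0,1\}$. Hoeffding's maximal inequality~\cite{Ho} and
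the local limit theorem~\cite[Chapter~VII]{Pe} give
\begin{equation}
  \label{eq:classical}
  \PP\Bigl(\max_{l\leq k}|S_l|\geq x\Bigr)\leq2e^{-cx^2/k}
  \quad(k\geq1,\ x>0),\qquad
  \sup_y\PP(S_k=y)\leq\frac C{\sqrt{k+1}}\quad(k\geq0).
\end{equation}
The local limit theorem also gives $\PP(S_k=y)\geq c/\sqrt k$ for $k$
large and for integers $|y|\leq4\sqrt k$, provided that $4$ divides
$k+y$ when $S=W$. Finally, Kemperman's formula~\cite[Section~6.1]{Pi}
states that $\PP(\tau_m=N)=\frac mN\,\PP(W_N=-m)$ for $m,N\geq1$.

\begin{lemma}
  \label{lem:hit}
  For $m\geq1$ and even $N\geq2$, we have
  $\PP(\tau_m=N)\leq CN^{-1}e^{-cm^2/N}$. For $n$ large and
  $\sqrt n\leq s\leq2\sqrt n$, we have $\PP(\tau_{4s}=4n)\geq c/n$.
\end{lemma}

\begin{proof}
  If $W_N=-m$, then one of the two halves of the walk has increment at
  most $-m/2$. Apply the first bound of~\eqref{eq:classical} to that
  half and the second bound to the other half. This gives
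  $\PP(W_N=-m)\leq CN^{-1/2}e^{-cm^2/N}$. The upper bound follows from
  Kemperman's formula, the factor $m/\sqrt N$ being absorbed by
  decreasing $c$. The lower bound follows from the same formula and the
  local limit theorem.
\end{proof}

\begin{lemma}
  \label{lem:chain}
  Let $\beta\in\{1/4,1/2\}$, and let $w$ be a random word of length $N$
  such that $\EE\bigl[|w(i,j]|^5\bigr]\leq A(j-i)^{5\beta}$ for all
  $i<j$. Then $\EE\bigl[\|w\|^5\bigr]\leq CAN^{5\beta}$.
\end{lemma}

\begin{proof}
  The \emph{dyadic intervals of level $h\geq0$} are the intervals
  $(a2^h,(a+1)2^h]$ contained in $(0,N]$, with $a$ an integer. Let
  $\Delta_h$ be the $\ell^5$ norm of the family of the sums of $w$ over
  these intervals. Then $\EE[\Delta_h^5]\leq AN2^{(5\beta-1)h}$. Every
  interval $(i,j]$ is a disjoint union of dyadic intervals, at most two
  of each level, and disjoint intervals use different dyadic intervals.
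  So Minkowski's inequality gives $\|w\|\leq2\sum_h\Delta_h$. As
  $\beta>1/5$, we get
  \[
    \EE\bigl[\|w\|^5\bigr]^{1/5}
    \leq2(AN)^{1/5}\sum_{2^h\leq N}2^{(\beta-1/5)h}\leq CA^{1/5}N^\beta.
    \qedhere
  \]
\end{proof}

\subsection{Random blocks and the stationary stack}

Let $b$ be the infinite word obtained by concatenating independent
blocks, each uniform among $\mi$, $\pl\mi$ and $\pl\pl\mi$.

\begin{lemma}
  \label{lem:block}
  For every integer $i\geq0$ and all reals $k\geq1$ and $x>0$,
  \[
    \PP\Bigl(\max_{l\leq k}\bigl|b(i,i+l]\bigr|\geq x\Bigr)\leq Ce^{-cx^2/k}.
  \]
  Moreover, $\EE\bigl[\|b_1\cdots b_N\|\bigr]\leq C\sqrt N$ for all
  $N\geq1$.
\end{lemma}

\begin{proof}
  The blocks that begin after position $i$ are independent and uniform,
  by the strong Markov property. Their sums are uniform in $\{-1,0,1\}$,
  so they define a walk $S$ as above. For $l\leq k$, the sum $b(i,i+l]$
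  differs from some $S_{l'}$ with $l'\leq k$ by the contribution of at
  most two incomplete blocks, hence by at most $4$. The first claim
  follows from~\eqref{eq:classical}. It implies
  $\EE\bigl[|b(i,j]|^5\bigr]\leq C(j-i)^{5/2}$, and
  Lemma~\ref{lem:chain} gives the second claim.
\end{proof}

The next lemma is the key step of the proof.

\begin{lemma}
  \label{lem:stat}
  If the initial stack has the law of $b$ and is independent of the
  moves, then the stack has the law of $b$ at every time.
\end{lemma}

\begin{proof}
  It is enough to consider one move. A push adds the block $\pl\pl\mi$.
  A pop turns the first block into $\pl\mi$, into $\mi$ or into the
  empty word, with equal probabilities. So the new stack is
  \[
    \pl\pl\mi\,b',\qquad\pl\mi\,b',\qquad\mi\,b'\qquad\text{or}\qquad b',
  \]
  each with probability $1/4$, where in each case $b'$ has the law of
  $b$. The uniform mixture of the first three cases is the law of $b$,
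  and so is the fourth case.
\end{proof}

\begin{lemma}
  \label{lem:free}
  For all $N\geq1$, we have
  $\EE\bigl[\|z_1\cdots z_N\|^5\bigr]\leq CN^{5/4}$.
\end{lemma}

\begin{proof}
  Let $y^t$ be the stack at time $t$ when the initial stack is
  $000\cdots$. Let $b^t$ be the stack obtained by the same moves from an
  independent copy of $b$. Then $y^t$ is a prefix of $b^t$ followed by
  zeros.

  Fix $i<j$ and put $k=j-i$. Each move decreases the sum of the letters
  of $y^t$ by the letter that it outputs. Hence $z(i,j]$ is the sum of
  $y^i$ minus the sum of $y^j$. Let $\underline W=\min_{[i,j]}W$. The
  stacks $y^i$ and $y^j$ coincide once their first $W_i-\underline W$
  and $W_j-\underline W$ letters, respectively, are removed. Both
  numbers are at most $D=2\max_{i\leq t\leq j}|W_t-W_i|$. Therefore
  \[
    \bigl|z(i,j]\bigr|\leq\max_{l\leq D}\bigl|b^i(0,l]\bigr|
    +\max_{l\leq D}\bigl|b^j(0,l]\bigr|.
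  \]
  By Lemma~\ref{lem:stat}, both $b^i$ and $b^j$ have the law of $b$. For
  $x\geq1$, a union bound, followed by~\eqref{eq:classical} and
  Lemma~\ref{lem:block}, gives
  \[
    \PP\bigl(|z(i,j]|\geq2xk^{1/4}\bigr)
    \leq\PP\bigl(D>x\sqrt k\bigr)
    +2\,\PP\Bigl(\max_{l\leq x\sqrt k}\bigl|b(0,l]\bigr|\geq xk^{1/4}\Bigr)
    \leq Ce^{-cx}.
  \]
  Thus $\EE\bigl[|z(i,j]|^5\bigr]\leq Ck^{5/4}$, and
  Lemma~\ref{lem:chain} applies with $\beta=1/4$.
\end{proof}

\section{Variation of the cores and of the forests}
\label{sec:var}

\begin{lemma}
  \label{lem:core}
  For all $s\geq1$, we have
  \[
    |\mathcal K(s)|\leq Cs\,3^s\qquad\text{and}\qquad
    \sum_{K\in\mathcal K(s)}\|w(K)\|\leq Cs^{3/2}\,3^s.
  \]
  For $s$ large, we also have $|\mathcal K(s)|\geq cs\,3^s$.
\end{lemma}

\begin{proof}
  Fix a kernel and the lengths $\sigma_1,\sigma_2,\sigma_3$. Choose the
  numbers $k_v$ independently and uniformly in $\{0,1,2\}$; there are
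  $3^{s-2}$ or $3^{s-1}$ possible outcomes. Fix a chain $i$.
  By~\eqref{eq:balance} and~\eqref{eq:classical}, the probability that
  the core is balanced, conditionally on chain $i$, is at most
  $C\prod_{j\neq i}(\sigma_j+1)^{-1/2}$. The two lengths $\sigma_j$ with
  $j\neq i$ determine $\sigma_i$. So the sum of this bound over all
  choices of the lengths is at most
  \[
    C\Bigl(\sum_{\sigma=0}^s(\sigma+1)^{-1/2}\Bigr)^2\leq Cs.
  \]
  Summing over the kernels gives the first inequality.

  The sequence of blocks read along a given side of chain $i$ depends
  only on that chain. It is distributed as the first $\sigma_i$ blocks
  of $b$, which form a prefix of $b_1\cdots b_{3s}$. By
  Lemma~\ref{lem:block}, its expected variation is at most $C\sqrt s$.
  By the same conditioning, the sum of its variation over all balanced
  cores is at most $C\sqrt s\cdot s\,3^s$. The word $w(K)$ is made of at
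  most six such sequences and eight letters, so~\eqref{eq:shuffle} gives
  the second inequality.

  For the lower bound, take the particular kernel of
  Section~\ref{sec:cores}. For $s$ large, there are at least $cs^2$
  choices of lengths with all $\sigma_i\geq s/4$. For each of them, the
  local limit theorem gives
  \[
    \PP(\gamma_1=\gamma_2=\gamma_3)
    \geq\sum_{|y|\leq\sqrt s}\ \prod_{i=1}^3\PP(\gamma_i=y)\geq\frac cs.
  \]
  Hence $|\mathcal K(s)|\geq cs^2\cdot s^{-1}\cdot3^{s-2}$.
\end{proof}

\begin{lemma}
  \label{lem:forest}
  For $1\leq s\leq n$, we have
  $\EE\bigl[\|z_1\cdots z_{4n}\|\,;\,\tau_{4s}=4n\bigr]\leq
  Cn^{-3/4}e^{-cs^2/n}$.
\end{lemma}

\begin{proof}
  Let $\mathcal E=\{\tau_{4s}=4n\}$ and $H=\|z_1\cdots z_{2n}\|$. By
  Lemma~\ref{lem:stack}, conditionally on $\mathcal E$ we have
  $z_{4n}=0$, and $z_1\cdots z_{4n-1}$ is the word
  $f_1\,0\cdots0\,f_{4s}$ of a uniformly random tuple of forests.
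  Reflecting each forest and reversing their order is an involution on
  these tuples, and it reverses this word. So, given $\mathcal E$, the
  variation of $z_{2n}\cdots z_{4n-1}$ has the same law as $H$.
  By~\eqref{eq:shuffle}, the expectation in the statement is at most
  $2\,\EE[H;\mathcal E]$.

  By the Markov property and Lemma~\ref{lem:hit}, the probability of
  $\mathcal E$ given the first $2n$ moves is at most
  $\sup_{m\geq1}\PP(\tau_m=2n)\leq C/n$. Since $H$ depends only on these
  moves, Lemma~\ref{lem:free} gives
  $\EE[H^5;\mathcal E]\leq Cn^{5/4}/n$. By Hölder's inequality and
  Lemma~\ref{lem:hit} again,
  \[
    \EE[H;\mathcal E]\leq\EE[H^5;\mathcal E]^{1/5}\,\PP(\mathcal E)^{4/5}
    \leq Cn^{1/4}\,n^{-1}e^{-cs^2/n}.
    \qedhere
  \]
\end{proof}

\section{Tightness of uniformly random toroidal triangulations}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{th:cover}]
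  Each set $\mathcal G(n)$ is finite, so we only need to bound the
  expectation for $n$ large. By~\eqref{eq:weight} with $\varphi=1$,
  \begin{equation}
    \label{eq:count}
    |\mathcal R(n)|=\kappa^n\sum_{s=1}^n3^{-s}\,|\mathcal K(s)|\;\PP(\tau_{4s}=4n).
  \end{equation}
  By Lemmas~\ref{lem:hit} and~\ref{lem:core}, each term of the sum with
  $\sqrt n\leq s\leq2\sqrt n$ is at least $c/\sqrt n$. Hence
  $|\mathcal R(n)|\geq c\kappa^n$. Next, \eqref{eq:split}
  and~\eqref{eq:weight}, together with Lemmas~\ref{lem:hit},
  \ref{lem:core} and~\ref{lem:forest}, give
  \[
    \sum_{U\in\mathcal R(n)}\|w(U)\|
    \leq C\kappa^n\sum_{s\geq1}
    \Bigl(\frac{s^{3/2}}n+\frac s{n^{3/4}}\Bigr)e^{-cs^2/n}
    \leq C\kappa^nn^{1/4}.
  \]
  So the average of $\|w(U)\|$ over $\mathcal R(n)$ is at most
  $Cn^{1/4}$.

  For $U\in\mathcal U_b(n)$, let $\psi(U)$ be the smallest variation of
  the contour word among the rootings of $U$. Applying~\eqref{eq:root}
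  to $\psi$ and to the constant $1$, we get
  $\EE[\psi(U(G_n))]\leq Cn^{1/4}$. Put
  $\Lambda_n=5n^{-1/4}\psi(U(G_n))$. The theorem follows from
  Lemma~\ref{lem:cover} with $r=\epsilon n^{1/4}/5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  For $A>0$, consider the compact metric spaces that have diameter at
  most $A$ and are covered by at most $1+(A/\epsilon)^5$ balls of radius
  $\epsilon$ for every $\epsilon>0$. By Gromov's theorem, they form a
  relatively compact subset of $\mathbb M$. By Theorem~\ref{th:cover}
  and Markov's inequality, $\bigl(V(G_n),n^{-1/4}d_{G_n}\bigr)$ belongs
  to this subset with probability at least $1-C/A$, for every $n$. The
  laws of these spaces are therefore tight, and Prokhorov's theorem
  provides the convergent subsequences.
\end{proof}

\appendix

\section{Rooting at an arbitrary angle}
\label{sec:root}

Let $\mathcal G'(n)\supseteq\mathcal G(n)$ be the set of essentially
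simple toroidal triangulations with $n$ vertices, rooted at any of their
$6n$ angles. Let $G'_n$ be uniformly distributed on $\mathcal G'(n)$.

\begin{corollary}
  Theorem~\ref{th:main} also holds for $G'_n$.
\end{corollary}

\begin{proof}
  By~\eqref{eq:root}, \eqref{eq:count} and Lemmas~\ref{lem:hit}
  and~\ref{lem:core}, we have $|\mathcal G(n)|\leq C\kappa^n$ for all
  $n$, and $|\mathcal G'(n)|\geq|\mathcal G(n)|\geq c\kappa^n$ for $n$
  large, which we now assume. Tutte~\cite{Tu} showed that the number of
  rooted simple triangulations of a triangle with $k$ inner vertices is
  $\frac{2(4k+1)!}{(k+1)!\,(3k+2)!}$. For $k\geq1$ this is at most
  $Ck^{-5/2}\kappa^k$.

  Fix $L\geq1$. Call an angle \emph{deep} if it lies in a maximal
  triangle with $k>L$ inner vertices. Suppose that the root angle is
  deep, choose a corner of such a triangle, and cut out its interior. We
  obtain an element of $\mathcal G(n-k)$ and a rooted simple
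  triangulation of a triangle, with one of its $3(2k+1)$ inner angles
  marked. These two objects determine the original rooted map. So the
  root of $G'_n$ is deep with probability at most
  $C\sum_{k>L}k^{-3/2}\leq CL^{-1/2}$.

  Given the unrooted map, the root is a uniformly random angle. By
  Markov's inequality, outside an event of probability at most
  $CL^{-1/2}$, at least $3n$ angles are not deep. Every angle lies in
  some maximal triangle, so the number $M$ of maximal triangles is then
  at least $n/(2L+1)$. An unrooted map with $a$ automorphisms has
  probability $6n/(a|\mathcal G'(n)|)$ under the law of $G'_n$, and
  $3M/(a|\mathcal G(n)|)$ under that of $G_n$. The ratio of these
  probabilities is at most $2n/M$. Hence, for every set $\mathcal B$ of
  unrooted maps,
  \[
    \PP(G'_n\in\mathcal B)\leq CL^{-1/2}+(4L+2)\,\PP(G_n\in\mathcal B).
  \]
  Since $L$ is arbitrary, tightness passes from the rescaled spaces of
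  $G_n$ to those of $G'_n$.
\end{proof}

\end{document}
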